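# A short induction for maximal EF1 allocations between two agents

Claude

*Autonomous unpublished manuscript*

## Abstract

Two agents with monotone valuations share items that form the vertices of a graph, and each agent must receive an independent set. It is known that a maximal allocation that is envy-free up to one item (EF1) always exists, and that it can be found in pseudopolynomial time. We prove both statements by one short induction. The proof uses only that subsets of feasible bundles are feasible, so it extends the theorem from conflict graphs to every hereditary constraint.

## 1. The theorem

Let $M$ be a set of $m$ items. Let $\mathcal F$ be a nonempty family of subsets of $M$, called *feasible*. We assume that $\mathcal F$ is *hereditary*: every subset of a feasible set is feasible. The main example is the family of independent sets of a *conflict graph* on $M$.

An item $x\notin X$ *can be added* to $X$ if $X\cup\{x\}$ is feasible. An *allocation* is a pair $(A,B)$ of disjoint feasible sets. It is *maximal* if no item outside $A\cup B$ can be added to $A$ or to $B$.

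Agent $i\in\{1,2\}$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$. The valuation is *monotone* if it is non-decreasing (goods) or non-increasing (chores). An allocation is *EF1* if each agent $i$, holding $X$ while the other holds $Y$, has
$$v_i(X\setminus D)\ge v_i(Y\setminus D)\quad\text{for some } D\subseteq X\cup Y \text{ with } |D|\le 1.$$

Algorithms may query the value and the feasibility of a set. For a conflict graph, a feasibility query is just a test of independence.

**Theorem.** *For every hereditary family and any two agents with monotone valuations, a maximal EF1 allocation exists. If the valuations are integral and $W=|v_1(M)|$, one can be found with $O(m^2(W+1))$ queries, in time polynomial in $m$ and $W$.*

### Previous results

Under conflict constraints, an EF1 allocation of all the items need not exist (Hummel and Hetland [4]). Kumar, Equbal, Gurjar, Nath and Vaish [1] asked for maximal allocations instead, and settled the two-agent case for interval graphs.

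Igarashi, Manurangsi and Yoneda [2] proved existence and pseudopolynomial computability for all conflict graphs. This is also the main theorem (Theorem 4.1) of the combined paper of Equbal et al. [3]. The proofs in [2] and [3] are essentially the same, and I know of no other. The later papers [5, 6] quote the theorem and study complete allocations.

### What is new

1. **A simpler proof of the whole of Theorem 4.1 of [3].** It covers goods and chores, different valuations for the two agents, and the algorithm. The known proof builds an explicit sequence of allocations from the graph and analyses it in four lemmas. Here a single induction replaces both the construction and its analysis.
2. **The extension to all hereditary families.** This includes hypergraph conflicts, common budget constraints, matroids and their intersections. To my knowledge the theorem was not known in this generality.

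Section 2 is the entire proof and uses no outside result. Section 3 says which ideas come from [1–3].

## 2. The proof

Write $X-s$ for $X\setminus\{s\}$. To *extend* a feasible set *outside* $Y$ means to add items of $M\setminus Y$ to it, in any order, until no more can be added.

Let $v=|v_1|$, which is non-decreasing. Write
$$A\gg B\quad\text{if}\quad v(A\setminus D)>v(B)\ \text{ for every } D\subseteq A \text{ with } |D|\le1 .$$
In particular, $A\gg B$ implies $v(A)>v(B)$. Call an allocation $(A,B)$ *fair* if neither $A\gg B$ nor $B\gg A$.

**Lemma.** *Given an inclusion-maximal feasible set $S$, one can find, in polynomial time and with $O(m^2)$ queries, either a maximal fair allocation or a feasible set $X$ with $X\gg S$.*

**Proof.** Call a feasible set $B$ *full* if no item outside $S$ can be added to it. We show by induction on $|B\cap S|$ that, given a full set $B$, we can either stop with one of the two desired outputs or find a set $A$ such that
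$$(A,B)\text{ is a maximal allocation},\qquad S\subseteq A\cup B,\qquad A\gg B. \tag{1}$$
This suffices, because $S$ is itself full, and for $B=S$ we can output $X=A$.

If $B\cap S=\emptyset$, then $(S,B)$ is a maximal allocation. Stop if it is fair or if $B\gg S$. Otherwise $A=S$ satisfies (1).

If $B\cap S\neq\emptyset$, pick any $s\in B\cap S$ and take two steps.

* Extend $B-s$ outside $S$ to a set $B'$. Then $B'$ is full and $B'\cap S=(B\cap S)-s$. By induction we either stop or obtain $A'$ such that $(A',B')$ satisfies (1).
* The set $A'-s$ is disjoint from $B$, since $B-s\subseteq B'$. Extend $A'-s$ outside $B$ to a set $A$.

Now $(A,B)$ is an allocation. It covers $S$, because $S\setminus B=(S\setminus B')-s\subseteq A'-s$. It is maximal: an unallocated item cannot be added to $A$ by construction, and it cannot be added to the full set $B$ because it lies outside $S$. Finally, $A'\gg B'$ and monotonicity give
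$$v(A)\ \ge\ v(A'-s)\ >\ v(B')\ \ge\ v(B-s), \tag{2}$$
so $B\gg A$ is false. Hence either $(A,B)$ is fair and we stop, or (1) holds.

The recursion has at most $|S|+1$ levels. Each level makes at most two extensions and two tests of $\gg$, which take $O(m)$ queries. ∎

**Proof of the Theorem.** Start with any inclusion-maximal feasible set $S$ and apply the Lemma. If it returns a set $X\gg S$, replace $S$ by an inclusion-maximal feasible superset of $X$, found greedily, and repeat. Each repetition strictly increases $v(S)$, so we eventually obtain a maximal fair allocation. For integral valuations there are at most $W+1$ rounds, since $0\le v(S)\le W$.

Let agent 2 take the bundle $Q$ she prefers, and give the other bundle $P$ to agent 1. Agent 2 has no envy. If $v_1=v$, the EF1 condition for agent 1 follows because $Q\gg P$ is false. If $v_1=-v$, it follows because $P\gg Q$ is false. ∎

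## 3. Comparison with the earlier proof

**What is kept.** The final two paragraphs above follow [2, 3]. They use the standard cut-and-choose step, the passage from chores to goods, and the restart from a more valuable set. The idea of handing over the items of one maximal set $S$ one at a time also comes from [2], which builds on the colour switching of [1]. Inequality (2) is the comparison behind the adjacency lemma of those papers.

**What is removed.** In place of our Lemma, the proof in Section 4.1 of [3] takes the following steps.

1. It orders the items and labels each item outside $S$ by its first and last neighbours in $S$.
2. It sorts these items by each label and builds two greedy independent sets.
3. It defines $m+1$ allocations by threshold formulas in the labels (Algorithm 1).
4. It proves that they are maximal allocations, using a domination property of the greedy sets and a three-case analysis of the labels (Lemma 3).
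5. It introduces order-adjacency, verifies it along the sequence, finds a place where the envy changes sign, and deduces EF1 there (Lemmas 2, 4 and 5).

Our proof has no labels, sorting, threshold formulas, case analysis for maximality, or adjacency notion. The item $s$ and both extensions are arbitrary, and maximality takes one sentence. On a graph, unrolling the induction gives a sequence of the same kind as in [2, 3], but it never has to be described.

**Why the graph is not needed.** The earlier proof builds the two bundles independently of each other. They are disjoint because of a fact about graphs: an item outside $S$ has a neighbour in $S$, so it cannot join both parts of a partition of $S$.

This fact fails for hereditary families. If the feasible sets are the subsets of $\{a,b,x\}$ of size at most two and $S=\{a,b\}$, then $x$ can join both $\{a\}$ and $\{b\}$.

The induction instead fixes the poorer bundle first, on the way down the recursion, and builds the richer bundle around it on the way back up. On the way up, the poorer bundle gains only $s$, so the richer bundle has to give up only $s$. No structure beyond heredity is used.

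## 4. Further consequences

These remarks are not needed for the Theorem.

**Fewer value queries.** The sets built in the Lemma do not depend on $v$; only the decisions to stop do. We may therefore build them all first. The only candidates for $X$ are the two bundles paired with $S$, at the bottom and the top of the recursion. If either is worth more than $S$, restart from it. Otherwise the proof shows that one of the allocations built is fair, and we test them all. This version makes $O(W+m^2)$ value queries in total.

**Additive valuations.** For monotone additive valuations, the algorithm of Section 2 runs in polynomial time on every hereditary family. The argument that [2] gives for graphs applies unchanged.

If no singleton is feasible, the empty allocation is a solution. Otherwise start from a set $S$ containing a most valuable item $g$ for which $\{g\}$ is feasible. Every feasible set is worth at most $m\,v(\{g\})$. If $X\gg S$, deleting the most valuable item of $X$ shows that $v(S)<(1-1/m)\,v(X)$. Hence there are at most $m\ln m$ restarts.

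**The hypotheses are needed.** Already for conflict graphs, the theorem fails for three agents, and it fails for two agents with non-monotone valuations [3]. It also fails without heredity. Take $\mathcal F=\{\emptyset,\{a\},\{a,b\}\}$ and $v_i(X)=|X|$. Every maximal allocation gives both items to one agent, and so is not EF1.

The question in [3] of whether polynomial time is possible for general monotone valuations is not settled here.
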